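\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}

\title{Tight Bounds for Local Search on Stable Clustering Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad and Schwiegelshohn (FOCS 2017) proved that Local Search is an approximation scheme for clustering under two models of structured data. We find the limits of both results.
\begin{itemize}
\item \emph{Distribution stability.} When costs are $p$-th powers of distances, swaps of size $\Theta(t^*)$, where $t^*=\beta^{-1}(\eps^{-p}+(1-\delta)^{-1})$, are necessary and sufficient for a $(1+\eps)$-approximation on $(\beta,\delta)$-stable instances. For $k$-median this replaces $\beta^{-1}\eps^{-3}$ by $\beta^{-1}\eps^{-1}$. Under Gap-ETH, no algorithm achieves the same guarantee in time $f(\beta,\delta,\eps)\,n^{o(t^*)}$.
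\item \emph{Spectral separability.} Earlier approximation schemes for $k$-means need separation $\Omega(\sqrt k)$. We show that Local Search on the unprojected data is an approximation scheme as soon as the separation tends to infinity with $k$, however slowly. For every constant separation the problem is APX-hard.
\end{itemize}
\end{abstract}

\section{Introduction}

The $k$-median and $k$-means objectives are hard to approximate, yet simple heuristics optimize them well on many datasets. The usual explanation is that these datasets have pronounced clusters. To make it precise, one formulates a stability condition and proves that a heuristic is nearly optimal on all inputs that satisfy it.

The value of such a theorem depends on its parameters. It may ask for far more stability than is needed, or for a far slower version of the heuristic. We study these two questions for Local Search.

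\subsection{Structured Inputs}

\paragraph{Distribution Stability (Def.~\ref{def:stable})}
Awasthi, Blum and Sheffet~\cite{ABS10} call a clustering $\beta$-distributed if serving a point by the center of another cluster $C_j$ costs at least $\beta\,\opt/|C_j|$. This relaxes the condition of Ostrovsky, Rabani, Schulman and Swamy~\cite{ORSS12}. They designed polynomial-time approximation schemes (PTASs) for such inputs, with running time $n^{O(1/(\beta\eps))}$ for $k$-median.

Cohen-Addad and Schwiegelshohn~\cite{CS17} allow a $\delta$ fraction of each cluster to violate the condition. Their main theorem states that, for $\eps<1-\delta$, Local Search with swaps of size $O(\beta^{-1}\eps^{-3})$ is a $(1+O(\eps))$-approximation for $k$-median. For $p$-th powers of distances they state a dependence of $\eps^{-O(p)}$.

\paragraph{Spectral Separability (Def.~\ref{def:sep})}
Following Kumar and Kannan~\cite{KK10}, one can measure the distance between two centroids against the spectral norm of the deviations of the points from their centroids. Call the suitably normalized ratio $\gamma$. Awasthi and Sheffet~\cite{AS12} obtain a $(1+O(1/c))$-approximation for $k$-means when $\gamma\ge c\sqrt k$. In~\cite{CS17}, two projections followed by Local Search give a PTAS when $\gamma>3\sqrt k$.

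\paragraph{Main Open Questions}
\begin{itemize}
\item What swap size does Local Search need on distribution-stable instances?
\item Can another algorithm be substantially faster on them?
\item What is the weakest spectral separation that yields a PTAS?
\end{itemize}

\subsection{Our Results}

We answer all three questions. Let costs be $p$-th powers of distances, and put
\[
t^*=\frac1\beta\left(\frac1{\eps^{p}}+\frac1{1-\delta}\right).
\]
Theorem~\ref{thm:stable} shows that the swap size needed by Algorithm~\ref{alg:LS} is $\Theta(t^*)$, for all $\beta>0$ and $0\le\delta<1$ and all $\eps\le1/20$. For fixed $\delta$ this is $\Theta(1/(\beta\eps))$ for $k$-median and $\Theta(1/(\beta\eps^2))$ for metric $k$-means. The theorem also shows that, under Gap-ETH, the exponent of the resulting running time $n^{O(t^*)}$ is optimal among all algorithms. For $k$-median with $\delta=0$ this running time was known from~\cite{ABS10}. What is new in that case is that Local Search attains it and that it cannot be improved.

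Theorem~\ref{thm:spec} removes the factor $\sqrt k$ from the spectral results. On $\gamma$-separated inputs, Local Search is a $(1+O(\gamma^{-1/2}))$-approximation, and a two-phase variant is a $(1+O(1/\gamma))$-approximation. A ratio of $1+\theta/\gamma^2$ is NP-hard to achieve, for an absolute constant $\theta>0$. Hence, unless $\mathrm{P}=\mathrm{NP}$, a PTAS exists exactly when $\gamma\to\infty$ (Corollary~\ref{cor:threshold}). We do not determine the best ratio for a fixed $\gamma$: a gap remains between $1/\gamma$ and $1/\gamma^2$.

\begin{center}\fbox{\begin{minipage}{0.94\textwidth}
Under standard complexity assumptions, no algorithm has an asymptotically smaller exponent than Local Search on distribution-stable instances, and none is an approximation scheme under a weaker spectral separation.
\end{minipage}}\end{center}

\begin{algorithm}
\caption{Local Search$(t,\xi)$}\label{alg:LS}
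\begin{algorithmic}[1]
\State $L\gets$ any list of $k$ candidate centers
\While{replacing at most $t$ entries of $L$ gives $L'$ with $\cost(L')<(1-\xi/k)\,\cost(L)$}
\State $L\gets L'$
\EndWhile
\State \textbf{Output:} $L$
\end{algorithmic}
\end{algorithm}

\subsection{Organization of the Paper}
Section~\ref{sec:related} discusses earlier work and the ideas we borrow from it. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:stable} treats distribution stability and proves two general lemmas, which Section~\ref{sec:spec} reuses for spectral separability.

\section{Related Work}\label{sec:related}

\paragraph{Worst-Case Hardness}
The hardness of metric $k$-median comes from Max $k$-Coverage~\cite{GK99}, and the threshold $1+2/e$ has recently been attained~\cite{OAI26}. Manurangsi~\cite{Man20} proved the tight running-time bound for Max $k$-Coverage that we use. Cohen-Addad et al.~\cite{CGLSS25} observed that Gap-ETH excludes a PTAS for stable instances with running time $f(\beta,\eps)\,n^{O_\eps(1)}$. Their argument gives no lower bound on how the exponent grows with $1/\eps$. Our bound concerns general metrics; for Euclidean $k$-means, running time $O(dn^3(k/\eps)^{O(1/(\beta\eps^2))})$ is possible~\cite{GJK19}. Euclidean $k$-means is APX-hard by an embedding of the edges of a graph~\cite{ACKS15}, which we adapt.

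\paragraph{Local Search}
Constant approximation ratios are due to Arya et al.~\cite{AGKMMP04} and Kanungo et al.~\cite{KMNPSW04}. We group swaps as in~\cite{AGKMMP04,GT08}. Setting aside a few expensive clusters and matching the others with nearby centers is the strategy of~\cite{ABS10,CS17}. It is also used in~\cite{CGLSS25} and by Buhai et al.~\cite{Buhai26}, who work with $O(\beta^{-1}\eps^{-2})$ unmatched clusters. For $k$-median, the case $I=\emptyset$ of our Lemma~\ref{lem:swap} is close to the ``cross-free'' guarantee of~\cite{Buhai26} and to the Local-Approximation Theorem of~\cite{CS17}.

\paragraph{Spectral Methods}
The bound of $rs^2$ on the squared Frobenius norm of a rank-$r$ projection of a matrix of spectral norm $s$ underlies~\cite{McS01,KK10,AS12}, where $r$ is of order $k$. We apply it with $r$ equal to the number of unmatched clusters. Separation comparable to constant $\gamma$ is known to suffice for classifying samples from nearly uniform mixtures whose components each have bounded covariance~\cite{DKKLT22,DKLP23}. Those results do not concern the $k$-means cost. Our two-phase algorithm uses a standard argument from robust mean estimation~\cite{SCV18}, with a convex program centered at a candidate mean as in~\cite{DKLP23}.

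\section{Definitions and Notations}\label{sec:prelim}

Fix an integer $p\ge1$. Constants in $O(\cdot)$ depend only on $p$, and $n$ is the input size.

\begin{defn}[$k$-Clustering]
An instance consists of an integer $k$, a multiset $A$ of clients and a set $F$ of candidate centers in a metric space. A \emph{solution} is a list $L=(\ell_1,\dots,\ell_k)$ of candidates, with repetitions allowed. Its cost is $\cost(L)=\sum_{x\in A}d(x,L)^p$, and $\opt$ is the minimum cost.
\end{defn}

The cases $p=1$ and $p=2$ are $k$-median and $k$-means. The \emph{cell} $L_i$ consists of the clients served by $\ell_i$, with ties broken arbitrarily. A \emph{$t$-swap} replaces at most $t$ entries of $L$. We call $L$ \emph{$(t,\xi)$-locally optimal} if every $t$-swap leads to cost at least $(1-\xi/k)\cost(L)$. Algorithm~\ref{alg:LS} finds such a solution in time $n^{O(t)}/\xi$.

We compare $L$ with a \emph{reference}: a partition $C_1,\dots,C_k$ of $A$ with centers $c_1,\dots,c_k\in F$. Clients need not belong to their nearest reference center. For $x\in C_j$ write
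\[
a_x=d(x,c_j),\qquad b_x=d(x,L),\qquad g_x=a_x^p,\qquad l_x=b_x^p .
\]
Further, let
\[
n_i=|C_i|,\qquad w_i=\sum_{x\in C_i}(g_x+l_x),\qquad G=\sum_{x\in A}g_x,\qquad W=G+\cost(L)=\sum_i w_i .
\]
Every $x\in C_i$ satisfies $d(c_i,L)^p\le(a_x+b_x)^p\le2^{p-1}(g_x+l_x)$. Averaging over a nonempty cluster gives
\begin{equation}\label{eq:avg}
d(c_i,L)^p\le 2^{p-1}w_i/n_i .
\end{equation}

\section{Distribution Stability}\label{sec:stable}

\begin{defn}[\cite{ABS10,CS17}]\label{def:stable}
Let $C_1,\dots,C_k$ be the nonempty cells of a solution $(c_1,\dots,c_k)$. This clustering is \emph{$(\beta,\delta)$-stable} if each $C_i$ has a subset $\Delta_i$ of size at least $(1-\delta)n_i$ such that
\[
d(x,c_j)^p\ge\beta\,\opt/n_j\qquad\text{for all }x\in\Delta_i\text{ and }j\ne i .
\]
\end{defn}

\begin{theorem}\label{thm:stable}
Let $\beta>0$, $0\le\delta<1$, $0<\eps\le1/20$ and $t^*=\beta^{-1}(\eps^{-p}+(1-\delta)^{-1})$. There are constants $K_p,\theta_p>0$, depending only on $p$, with the following properties.
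\begin{enumerate}
\item If $t\ge K_pt^*$ and the instance has a $(\beta,\delta)$-stable clustering of cost $G$, then every $(t,\eps/4)$-locally optimal solution costs at most $(1+\eps)G$.
\item If $1\le t\le\theta_pt^*/2$, then some instance with a $(\beta,\delta)$-stable optimal clustering has a $(t,0)$-locally optimal solution of cost greater than $(1+\eps)\opt$.
\item Assume Gap-ETH. For no function $f$ is there a $(1+\eps)$-approximation running in time $f(\beta,\delta,\eps)\,n^{o(t^*)}$ on instances with a $(\beta,\delta)$-stable optimal clustering. This holds even if any two of $\beta,\delta,\eps$ are fixed.
\end{enumerate}
\end{theorem}

We first outline the upper bound. All but $t$ reference centers have a private center of $L$ that is closer to them, by a factor $\eta=O((\beta t)^{-1/p})$, than any other center is. We repair each such pair by a single swap, and all remaining centers by one large swap. A client is harmed only if the two solutions put it in different clusters. In that case it is far from at least one of its two centers, so the harm is an $O(\eta)$ fraction of its cost. The saving over~\cite{CS17} comes from this charging, which needs no bound on the number of misplaced clients.

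Call an index $i$ \emph{$\eta$-isolated} if
\[
d(c_i,\ell_i)\le\eta\cdot\min\{d(c_i,c_j),\,d(c_i,\ell_j)\}\qquad\text{for all }j\ne i .
\]
The next two lemmas hold for every reference and do not use stability.

\begin{lemma}[Matching Lemma]\label{lem:match}
Let $H\subseteq[k]$ and $\eta\le1/2$. Suppose that radii $r_i>0$, for $i\notin H$, satisfy $d(c_i,L)\le\eta r_i$ and $d(c_i,c_j)\ge r_i+r_j$ for all distinct $i,j\notin H$. After renumbering $L$, there is a set $I\subseteq[k]\setminus H$ of $\eta$-isolated indices with
\[
k-|I|\le3|H|\qquad\text{and}\qquad\sum_{i\in I}r_i^p\,|C_i\triangle L_i|\le4^pW .
\]
\end{lemma}
\begin{proof}
The $k-|H|$ open balls of radius $r_i$ around $c_i$ are disjoint, and each contains an entry of $L$. So at most $|H|$ of them contain two or more entries. Also, at most $|H|$ of them contain a center $c_j$ with $j\in H$. Let $I$ index the remaining balls, and for $i\in I$ let $\ell_i$ be the entry in ball $i$. Then $d(c_i,\ell_i)\le\eta r_i$, while $c_j$ and $\ell_j$ are at distance at least $r_i$ from $c_i$ for all $j\neq i$. Hence $i$ is $\eta$-isolated.

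Let $i\in I$. If $x\in C_i\cap L_j$ with $j\ne i$, then $a_x+b_x\ge d(c_i,\ell_j)\ge r_i$. If $x\in C_j\cap L_i$ with $j\neq i$, then $a_x+b_x\ge d(c_j,\ell_i)\ge r_i/2$. In both cases $r_i^p\le2^{2p-1}(g_x+l_x)$. Each client lies in at most two of the sets $C_i\triangle L_i$, and the bound follows.
\end{proof}

\begin{lemma}[Swap Lemma]\label{lem:swap}
Let $t\ge1$ and $0\le\eta\le1/2$. Let $I$ be a set of $\eta$-isolated indices, let $B=[k]\setminus I$, and let $\pi:B\to B$ be any map. Put
\[
R=\sum_{i,j\in B}\ \sum_{x\in C_j\cap L_i}\big(d(x,\ell_{\pi(j)})^p-l_x\big).
\]
There is a family of $t$-swaps $L\to L'$, with nonnegative weights $\omega(L')$ of sum at most $k$, such that
\[
\sum_{L'}\omega(L')\big(\cost(L')-\cost(L)\big)\le G-\cost(L)+O(\eta)W+\mathcal E ,
\]
where $\mathcal E=0$ if $|B|\le t$ and $\mathcal E=G/t+2R$ otherwise. The swaps insert only reference centers, each with total weight $1$. At least half of the entries $\ell_i$ with $i\in B$ are removed with total weight at least $1$.

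In particular, if $L$ is $(t,\xi)$-locally optimal, then
\begin{equation}\label{eq:master}
(1-\xi)\cost(L)\le G+O(\eta)W+\mathcal E .
\end{equation}
\end{lemma}
\begin{proof}
For each $i\in I$, replace $\ell_i$ by $c_i$, with weight $1$. If $0<|B|\le t$, add one swap of weight $1$ that replaces $\{\ell_i\}_{i\in B}$ by $\{c_i\}_{i\in B}$.

If $|B|>t$, we instead form groups. To each $i\in B$ with $q=|\pi^{-1}(i)|\ge1$, allot a set $Z_i$ of $q-1$ indices of $B$ with empty preimage. By counting, the sets $Z_i$ can be chosen to partition those indices.
\begin{itemize}
\item If $q\le t$, replace the entries indexed by $\{i\}\cup Z_i$ with the centers indexed by $\pi^{-1}(i)$, with weight $1$.
\item If $q>t$, replace $\ell_{i'}$ by $c_j$, with weight $1/(q-1)$, for each $i'\in Z_i$ and $j\in\pi^{-1}(i)$.
\end{itemize}
Each $c_j$ is inserted with total weight $1$, so the weights sum to at most $k$. Each $\ell_i$ is removed with total weight at most $1+1/t$. This weight is at least $1$ unless $|\pi^{-1}(i)|>t$, which happens for at most $|B|/2$ indices. For $j\in B$, every swap that removes $\ell_{\pi(j)}$ inserts $c_j$.

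Fix a client $x\in C_j\cap L_i$. A swap that keeps $\ell_i$ does not increase its cost, and a swap that inserts $c_j$ changes its cost by at most $g_x-l_x$. We bound its weighted total change in four cases. We use that $0\le z\le2\eta(a_x+b_x)$ implies that both $(a_x+z)^p-g_x$ and $(b_x+z)^p-l_x$ are $O(\eta)(g_x+l_x)$.

\emph{Case 1: $i=j\in I$.} The only swap that removes $\ell_i$ inserts $c_j$. The total is at most $g_x-l_x$.

\emph{Case 2: $i\in I$ and $j\ne i$.} The swaps inserting $c_j$ contribute at most $g_x-l_x$. In the swap that removes $\ell_i$, send $x$ to $c_i$. For $z=d(c_i,\ell_i)$, isolation gives $z\le\eta\,d(c_i,c_j)\le\eta(z+b_x+a_x)$, so $z\le2\eta(a_x+b_x)$. This swap therefore contributes $O(\eta)(g_x+l_x)$.

\emph{Case 3: $i\in B$ and $j\in I$.} The swap inserting $c_j$ keeps $\ell_i$, so it contributes at most $\min(0,g_x-l_x)$. The swaps removing $\ell_i$ keep $\ell_j$, and we send $x$ there. As $d(c_j,\ell_j)\le\eta\,d(c_j,\ell_i)\le\eta(a_x+b_x)$, each of them changes the cost of $x$ by at most $\max(0,g_x-l_x)+O(\eta)(g_x+l_x)$. The total is at most $g_x-l_x+O(\eta)(g_x+l_x)$, plus $g_x/t$ if $|B|>t$.

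\emph{Case 4: $i,j\in B$.} The swaps inserting $c_j$ contribute at most $g_x-l_x$. Swaps that remove $\ell_i$ without inserting $c_j$ exist only if $|B|>t$. They keep $\ell_{\pi(j)}$ and have total weight at most $2$. Since $d(x,\ell_{\pi(j)})^p\geq l_x$, they contribute at most $2(d(x,\ell_{\pi(j)})^p-l_x)$.

Summing over all clients proves the inequality. If $L$ is $(t,\xi)$-locally optimal, its left side is at least $-\xi\,\cost(L)$, which gives~\eqref{eq:master}.
\end{proof}

The classical constant-factor bound is a special case.

\begin{lemma}[\cite{AGKMMP04,GT08}]\label{lem:const}
There is a constant $\kappa=\kappa(p)\geq1$ such that every $(1,1/2)$-locally optimal solution satisfies $\cost(L)\le\kappa G$, for every reference.
\end{lemma}
\begin{proof}
Take $I=\emptyset$, $\eta=0$ and $t=1$, and let $\ell_{\pi(j)}$ be an entry nearest to $c_j$. For $x\in C_j$ we have $d(x,\ell_{\pi(j)})\le2a_x+b_x$, and $(2a_x+b_x)^p-l_x\le l_x/8+O(g_x)$. So~\eqref{eq:master} gives $\cost(L)/2\le\cost(L)/4+O(G)$.
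\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(1)]
Take the stable clustering as the reference. By Lemma~\ref{lem:const}, $\cost(L)\le\kappa\,\opt$. We may assume that $\opt>0$ and $G\le\cost(L)$, so $W\le2\kappa\,\opt$. Let
\[
\rho_i=(\beta\,\opt/n_i)^{1/p},\qquad r_i=\rho_i/3,\qquad H=\{i:w_i>3W/t\}.
\]
Then $|H|\le t/3$, and every $i\notin H$ satisfies
\begin{equation}\label{eq:light}
\frac{w_i}{n_i}\le\frac{6\kappa}{\beta t}\,\rho_i^p .
\end{equation}
By~\eqref{eq:avg}, $d(c_i,L)\le\eta r_i$ with $\eta=O((\beta t)^{-1/p})$. Since $\beta t\ge K_p\eps^{-p}$, we have $\eta=O(K_p^{-1/p})\,\eps$.

We also have $\beta t(1-\delta)\ge K_p$. If $K_p\ge6\kappa3^p$, then~\eqref{eq:light} and averaging over $\Delta_i$ give a client $x_i\in\Delta_i$ with $d(x_i,c_i)\le\rho_i/3$. Let $i,j\notin H$ be distinct, with $\rho_i\le\rho_j$. Stability gives $d(x_i,c_j)\ge\rho_j$, so
\[
d(c_i,c_j)\ge\rho_j-\rho_i/3\ge r_i+r_j .
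\]
Lemma~\ref{lem:match} now yields a set $I$ of $\eta$-isolated indices with $k-|I|\le t$. Hence~\eqref{eq:master} holds with $\mathcal E=0$. As $W\le(1+\kappa)G$, a large enough $K_p$ gives $(1-\eps/4)\cost(L)\le(1+\eps/2)G$. Therefore $\cost(L)\le(1+\eps)G$.
\end{proof}

\begin{rem}
The structural part of the theorem of~\cite{CS17} improves as well. Suppose that the stable clustering is optimal, that $\opt>0$, and that $L$ is only $(1,1/2)$-locally optimal. Define $H$ as above with $K_p/(\beta(1-\delta))$ in place of $t$. Lemma~\ref{lem:match} gives $\sum_{i\in I}|C_i\triangle L_i|/n_i=O(1/\beta)$. So all but $O(\beta^{-1}(\eps^{-1}+(1-\delta)^{-1}))$ clusters satisfy $|C_i\triangle L_i|\le\eps n_i$.
\end{rem}

We turn to tightness. Both lower bounds follow from one reduction. Set $\theta_p=20^{-p}/8$.

\begin{lemma}\label{lem:reduction}
Let $\mathcal S$ be a family of subsets of an $N$-element universe, some $k$ of which cover the universe. Suppose that $k\le\theta_pt^*$. One can construct a $k$-clustering instance with $F=[k]\times\mathcal S$, whose size is polynomial in $N+|\mathcal S|$ up to a factor depending on $\beta,\delta,\eps$, with the following properties.
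\begin{enumerate}
\item Some optimal clustering is $(\beta,\delta)$-stable.
\item Suppose that the sets used by a solution miss a fraction $\varphi$ of the universe, and that $e$ indices of $[k]$ are unused. Then its cost is $\opt+\lambda_1\varphi+\lambda_2e$, for constants $\lambda_1>3\eps\,\opt$ and $\lambda_2>0$ of the instance.
\end{enumerate}
\end{lemma}
\begin{proof}
We choose integers $q\ge2$, $h\ge1$, $z\ge0$ and $D\ge1$ below. Put $m=hNq^p$ and $\Lambda=hkN$. There are three kinds of clients.
\begin{itemize}
\item For each $i\in[k]$ there are $m$ \emph{core} clients. Their distance to $(j,S)$ is $1/q$ if $j=i$, and $1$ otherwise.
\item For each element $u$ there are $hk$ clients. Their distance to $(j,S)$ is $1$ if $u\in S$, and $1+1/q$ otherwise.
\item There are $z$ \emph{remote} clients, at distance $D$ from every candidate.
\end{itemize}
Extend these distances by shortest paths. No stated distance decreases. Indeed, a path leaving a remote client has length at least $D$. Any other client--candidate path with three or more edges either has length at least $1+2/q$, or uses only edges of length $1/q$ and so joins core $i$ to some $(i,S)$.

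A solution with parameters $\varphi$ and $e$ costs
\[
2\Lambda+zD^p+\varphi\Lambda\big((1+1/q)^p-1\big)+e\,m(1-q^{-p}).
\]
A cover achieves $\varphi=e=0$, so $\opt=2\Lambda+zD^p$. We will ensure that $zD^p\le\Lambda$ and $q\le1/(10\eps)$. Then $\lambda_1\ge\Lambda/q\ge10\eps\Lambda>3\eps\,\opt$, which is property~2. For property~1, fix an optimal solution and note that each of its clusters contains a core, so it has size at least $m$.

\emph{Case 1: $\eps^{-p}\ge1/(1-\delta)$.} Here $\beta k\le2\theta_p\eps^{-p}$. Take $q=\lfloor1/(10\eps)\rfloor\ge\max\{2,1/(20\eps)\}$, $h=D=1$ and $z=0$. Then $\beta\,\opt/m=2\beta k/q^p\le1/2$. Every client is at distance at least $1$ from the centers of the other clusters, so the clustering is even $(\beta,0)$-stable.

\emph{Case 2: $\eps^{-p}<1/(1-\delta)$.} Here $1-\delta<20^{-p}$ and $\beta k(1-\delta)\le2\theta_p$. Take $q=2$, $h=\lceil1/(1-\delta)\rceil$ and $z=\lfloor5(1-\delta)km\rfloor$. Let $D$ be the least positive integer with $D^p\ge3\beta k/2^p$, so that $D^p\le\max\{1,3\beta k\}$. Since $km=2^p\Lambda$,
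\[
zD^p\le5\cdot2^p(1-\delta)\max\{1,3\beta k\}\,\Lambda\le\Lambda .
\]
Let $n_i'$ be the number of non-remote clients in cluster $i$. We have $\sum_in_i'\le2km$ and $(1-\delta)m\ge1$, hence $\sum_i\lceil2(1-\delta)n_i'\rceil\le z$. Remote clients are equidistant from all centers, so we may give cluster $i$ at least $2(1-\delta)n_i'$ of them. Let these form $\Delta_i$. As $\delta\ge1/2$, they are at least a $1-\delta$ fraction of the cluster. Finally, $\beta\,\opt/m\le3\beta k/2^p\le D^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(2)]
Let $k=2t$ and take the universe $[2t]\times[3t]$. Let $\mathcal S$ consist of its $2t$ rows, which cover it, and its first $2t$ columns. Apply Lemma~\ref{lem:reduction}, and let $L$ pair each index $i$ with column $i$. Then $e=0$ and $\varphi=1/3$, so $\cost(L)>(1+\eps)\opt$.

After a $t$-swap, some $v\le t$ entries use rows and $2t-v$ entries use columns. They cover at most $3tv+(2t-v)^2=4t^2-v(t-v)\le4t^2$ elements. Thus $\varphi\ge1/3$ still holds, and the cost does not decrease.
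\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}(3)]
Manurangsi~\cite{Man20} proved the following under (randomized) Gap-ETH. For every constant $\alpha>1-1/\mathrm e$ and every function $f$, no algorithm approximates Max $k$-Coverage within a factor $\alpha$ in time $f(k)\,n^{o(k)}$, even if some $k$ sets are promised to cover the universe. We take $\alpha=2/3$.

Fix two of $\beta,\delta,\eps$. For each large $k$, choose the third so that $k\le\theta_pt^*\le2k$, and apply Lemma~\ref{lem:reduction}. Any $(1+\eps)$-approximate solution has $\varphi<1/3$, so its sets cover more than $2/3$ of the universe. A running time of $f(\beta,\delta,\eps)\,n^{o(t^*)}$ would contradict Manurangsi's theorem.
\end{proof}

\begin{rem}
For $\delta=0$ we are always in Case~1 of Lemma~\ref{lem:reduction}. There, $k-1$ centers cost at least $\opt+m/2\ge(1+\beta)\opt$. So the lower bounds also hold for the cost-separated instances of~\cite{ORSS12,CGLSS25,Buhai26}.
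\end{rem}

\section{Spectral Separability}\label{sec:spec}

We now consider $k$-means ($p=2$) in Euclidean space, where any point may be a center. Let $C_1,\dots,C_k$ be a partition of $A$ into nonempty clusters with centroids $\mu_1,\dots,\mu_k$. For $x\in C_j$ put $e_x=x-\mu_j$. Let $s$ be the spectral norm of the matrix with rows $e_x$, and let $G^*=\sum_x\|e_x\|^2$ be the cost of the partition. Then
\[
\sum_xe_xe_x^{\mathsf T}\preceq s^2\,\mathrm{Id}\qquad\text{and}\qquad s^2\le G^*\le ns^2 .
\]

\begin{defn}[\cite{KK10,CS17}]\label{def:sep}
The partition is \emph{$\gamma$-separated} if, for all $i\ne j$,
\[
\|\mu_i-\mu_j\|\ge\gamma s\left(\frac1{\sqrt{n_i}}+\frac1{\sqrt{n_j}}\right).
\]
\end{defn}

As candidate centers we use the set $F_m$ of means of $m$-element sequences of points of $A$, so $|F_m|\le n^m$.

\begin{theorem}\label{thm:spec}
Let $\gamma\ge1$. In (1) and (2), suppose that $A$ has a $\gamma$-separated partition of cost $G^*$, which need not be optimal.
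\begin{enumerate}
\item For $\xi\le1/2$, every $(t,\xi)$-locally optimal solution over $F_m$ costs at most
\[\big(1+O(\gamma^{-1/2}+1/t+1/m+\xi)\big)\,G^*.\]
\item For each fixed $\gamma$, Algorithm~\ref{alg:anchor} runs in polynomial time and returns a solution of cost at most $(1+O(1/\gamma))\,G^*$.
\item There is an absolute constant $\theta>0$ such that, for each fixed $\gamma$, it is NP-hard to approximate $k$-means within $1+\theta/\gamma^2$, even if all optimal clusterings are $\gamma$-separated.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:threshold}
Let $\gamma(k)$ be a nondecreasing function, and consider the instances that have a $\gamma(k)$-separated optimal clustering. If $\gamma(k)$ is unbounded, Local Search is a PTAS for them. If $\gamma(k)$ is bounded, they admit no PTAS unless $\mathrm P=\mathrm{NP}$.
\end{cor}
\begin{proof}
Suppose that $\gamma(k)$ is unbounded. Choose $k_0$ with $\gamma(k_0)\ge\eps^{-2}$, and set $m=\lceil1/\eps\rceil$, $t=\max\{k_0,m\}$ and $\xi=\eps$. For $k\ge k_0$, part (1) gives the ratio $1+O(\eps)$. For $k<k_0$, every solution over $F_m$ is one swap away, and~\eqref{eq:inaba} below gives the same ratio. The bounded case follows from part (3).
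\end{proof}

The difficulty is that the number of unmatched clusters is no longer bounded, so they cannot be repaired in one swap. However, it is small compared with $G^*/s^2$. The centers involved therefore span a subspace that carries only a small part of $G^*$, and this controls the term $R$ of the Swap Lemma.

Let $o_i=\sum_{x\in C_i}\|e_x\|^2$. Recall that $\sum_{x\in C_i}\|x-c\|^2=o_i+n_i\|c-\mu_i\|^2$ for every point $c$. The mean of $m$ independent uniform samples from $C_i$ has expected squared distance $o_i/(mn_i)$ from $\mu_i$~\cite{IKI94}. So there are $c_i\in F_m$ with
\begin{equation}\label{eq:inaba}
n_i\|c_i-\mu_i\|^2\le o_i/m,\qquad\text{and hence}\qquad G^*\le G\le(1+1/m)G^*
\end{equation}
for the reference $(C_i,c_i)$. By Lemma~\ref{lem:const}, the local optima over $F_m$ that we consider have $W=O(G^*)$. This settles (1) and (2) when $s=0$ or $\gamma<300$, so we assume $s>0$ and $\gamma\ge300$ in their proofs.

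\begin{lemma}\label{lem:rank}
Apply Lemma~\ref{lem:swap} to the partition $C_1,\dots,C_k$, with any reference centers. For $j\in B$, let $\pi(j)\in B$ minimize $\|\mu_j-\ell_{\pi(j)}\|$. Then $R\le6s\sqrt{|B|\,W}$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of $\{\ell_i\}_{i\in B}$. It has rank at most $|B|$, so $\sum_x\|\Pi e_x\|^2\le|B|s^2$. Let $x\in C_j\cap L_i$ with $i,j\in B$, and write $\ell'=\ell_{\pi(j)}$. Then
\[
\|x-\ell'\|^2-\|x-\ell_i\|^2=\|\mu_j-\ell'\|^2-\|\mu_j-\ell_i\|^2+2\langle e_x,\ell_i-\ell'\rangle\le2\|\Pi e_x\|\,\|\ell_i-\ell'\| .
\]
Moreover, $\|\ell_i-\ell'\|\le2\|\mu_j-\ell_i\|\le2(\|e_x\|+b_x)$. The Cauchy--Schwarz inequality gives $R\le4s\sqrt{|B|}\sqrt{2(G^*+\cost(L))}$. Finally, $G^*\le G$ for any reference centers.
\end{proof}

\begin{lemma}\label{lem:specmatch}
Let $0<\tau\le\gamma^2/32$, and let $L$ be any solution. After renumbering $L$, there is a set $I$ of $(2\sqrt{2\tau}/\gamma)$-isolated indices for the reference~\eqref{eq:inaba} such that $o_i\le\tau s^2$ for all $i\in I$, and
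\[
k-|I|\le\frac{3W}{\tau s^2},\qquad\sum_{i\in I}\frac{|C_i\triangle L_i|}{n_i}\le\frac{64W}{\gamma^2s^2}.
\]
\end{lemma}
\begin{proof}
Let $H=\{i:w_i>\tau s^2\}$ and $r_i=\gamma s/(2\sqrt{n_i})$. For $i\notin H$ we have $o_i\le w_i\le\tau s^2$, so $\|c_i-\mu_i\|\le r_i$ by~\eqref{eq:inaba}. Separation then gives $\|c_i-c_j\|\ge r_i+r_j$ for distinct $i,j\notin H$. By~\eqref{eq:avg}, $d(c_i,L)\le(2\sqrt{2\tau}/\gamma)\,r_i\le r_i/2$. Now apply Lemma~\ref{lem:match}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}(1)]
Use Lemma~\ref{lem:specmatch} with $\tau=\gamma$. Then $\eta=O(\gamma^{-1/2})$ and $|B|\le3W/(\gamma s^2)$. Lemma~\ref{lem:rank} gives $R=O(\gamma^{-1/2})W$. Substitute these bounds into~\eqref{eq:master}, and use~\eqref{eq:inaba} and $W=O(G^*)$.
\end{proof}

For part (2) we eliminate the term $O(\eta)W$. We first replace the centers of a local optimum by robust estimates of the centroids, called \emph{anchors}. We then charge a fee for every center that is not an anchor. In Algorithm~\ref{alg:anchor}, $m=\lceil\gamma^2\rceil$ and $t=\lceil\gamma\rceil$.

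\begin{algorithm}
\caption{Anchored Local Search}\label{alg:anchor}
\begin{algorithmic}[1]
\State $L^0\gets$ a $(1,1/2)$-locally optimal solution over $F_m$
\For{$\sigma^2=2^{-j}\cost(L^0)$, $\ j=0,\dots,\lceil\log_2(2\kappa n)\rceil$}
\State For each cell $X=L^0_i$, maximize $\|u\|_1$ over $c\in F_m$ and $u\in[0,1]^X$ subject to
\[\textstyle\sum_{x\in X}u_x(x-c)(x-c)^{\mathsf T}\preceq2\sigma^2\,\mathrm{Id}.\]
The anchor $y_i$ is the $u$-weighted mean of $X$ (any point if $u=0$).
\State Take as labeled candidates the $k$ anchors and $k$ copies of each point of $F_m$.
\State Run Local Search$(t,1/\gamma)$ on $k$-subsets of these candidates, with objective
\[\Phi(L)=\cost(L)+\gamma\sigma^2\cdot(\text{number of non-anchors in }L).\]
\EndFor
\State \textbf{Output:} the solution of least cost among all those computed
\end{algorithmic}
\end{algorithm}

For each $c$, the maximization is a semidefinite program. We may assume that $\cost(L^0)>G^*$. Then $s^2<\cost(L^0)\le2\kappa ns^2$, so some iteration has $s^2\le\sigma^2\le2s^2$. We analyze that iteration. Apply Lemma~\ref{lem:specmatch} to $L^0$ with $\tau=\gamma^2/32$, obtaining a set $I^0$. Put
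\[
\alpha_i=|C_i\triangle L^0_i|/n_i,\qquad J=\{i\in I^0:\alpha_i\le1/8\},\qquad\nu=k-|J| .
\]
That lemma and Markov's inequality give
\begin{equation}\label{eq:few}
\nu+\sum_{i\in J}\alpha_i=O\!\left(\frac{G^*}{\gamma^2s^2}\right).
\end{equation}

\begin{lemma}\label{lem:anchor}
For every $i\in J$, we have $n_i\|y_i-\mu_i\|^2\le12\alpha_is^2$.
\end{lemma}
\begin{proof}
Let $X=L_i^0$. By~\eqref{eq:inaba}, $n_i\|c_i-\mu_i\|^2\le\tau s^2/m\le s^2$. Hence $\sum_{x\in C_i}(x-c_i)(x-c_i)^{\mathsf T}\preceq2s^2\,\mathrm{Id}$, so $c_i$ and the indicator of $X\cap C_i$ are feasible. The optimal $u$, extended by zero, thus satisfies $\|u\|_1\ge|X\cap C_i|$.

Let $v$ be the indicator of $C_i$, and let $\omega=\min(u,v)$. Then $\|u-\omega\|_1\le|X\setminus C_i|\le\alpha_in_i$. Also $\|\omega\|_1\ge|X\cap C_i|-|X\setminus C_i|=(1-\alpha_i)n_i$, so $\|v-\omega\|_1\le\alpha_in_i$.

Let $\bar\omega$ be the $\omega$-weighted mean. Centering at the weighted mean only decreases the second-moment matrix, so $\sum_xu_x(x-y_i)(x-y_i)^{\mathsf T}\preceq4s^2\,\mathrm{Id}$. Since $\sum_xu_x(x-y_i)=0$, the Cauchy--Schwarz inequality in each direction gives
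\[
\|\omega\|_1\,\|\bar\omega-y_i\|=\Big\|\sum_x(u_x-\omega_x)(x-y_i)\Big\|\le2s\sqrt{\alpha_in_i}.
\]
The same argument with $v$ gives $\|\omega\|_1\,\|\bar\omega-\mu_i\|\le s\sqrt{\alpha_in_i}$. Therefore $n_i\|y_i-\mu_i\|^2\le9\alpha_is^2/(1-\alpha_i)^2\le12\alpha_is^2$.
\end{proof}

It suffices to solve the programs within additive error $1/(\gamma^2k)$. This adds at most $1/(\gamma^2k)$ to each $\alpha_i$ in the proof above, and~\eqref{eq:few} is unaffected because $s^2\le G^*$.

\begin{proof}[Proof of Theorem~\ref{thm:spec}(2)]
Form a new reference with the same partition. Its $i$-th center is the anchor $y_i$ if $i\in J$, and a separate copy of $c_i$ otherwise. By~\eqref{eq:inaba}, \eqref{eq:few} and Lemma~\ref{lem:anchor}, its cost is $G'=(1+O(\gamma^{-2}))G^*$. It uses $\nu$ non-anchors and omits $\nu$ anchors.

Let $L$ be the local optimum for $\Phi$. Put $W'=G'+\cost(L)$ and $f=\gamma\sigma^2$. Renumber $L$ so that the labeled candidates it shares with the reference have equal indices, and let $I$ be the set of these indices. They are $0$-isolated. Take the swaps of Lemma~\ref{lem:swap} with $\eta=0$ and with $\pi$ as in Lemma~\ref{lem:rank}. Each of them produces a $k$-subset of the labeled candidates.

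Insertions raise the fees by at most $f\nu$ in weighted total. At least $|B|/2$ of the entries $\ell_i$ with $i\in B$ are removed with weight at least $1$. These entries are not in the reference, so at most $\nu$ of them are anchors. The weighted change in fees is thus at most $2f\nu-f|B|/2$. Moreover, $\Phi(L)\le\cost(L)+f(|B|+\nu)$. Local optimality, with $\xi=1/\gamma\le1/4$, now gives
\[
(1-1/\gamma)\cost(L)\le(1+1/t)G'+3f\nu+12s\sqrt{|B|\,W'}-f|B|/4 .
\]
Since $f\ge\gamma s^2$, we have $12s\sqrt{|B|\,W'}\le f|B|/4+144W'/\gamma$. By~\eqref{eq:few}, $f\nu=O(G^*/\gamma)$. Hence
\[
(1-145/\gamma)\cost(L)\le(1+145/\gamma)G'+O(G^*/\gamma),
\]
which proves the claim because $\gamma\ge300$.
\end{proof}

It remains to show that constant separation is not enough. Let $\mathrm{uncut}(\Gamma)$ be the least number of edges of a graph $\Gamma$ left uncut by a bipartition. Max-Cut is APX-hard on cubic graphs~\cite{AK00,BK99}. Thus, for some $\zeta>0$, it is NP-hard to estimate $\mathrm{uncut}(\Gamma)$ within $\zeta k$ on simple cubic graphs with $k$ vertices.\footnote{Parallel edges can be removed by subdividing every edge twice. Degrees below three can be raised by attaching copies of a fixed gadget through bridges. These operations change $\mathrm{uncut}$ by a known amount and the size by a constant factor.}

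\begin{proof}[Proof of Theorem~\ref{thm:spec}(3)]
Let $\Gamma=(V,E)$ be a simple cubic graph with $k=|V|$, and let $M=\lceil\max\{9,\,36/\zeta,\,6\gamma^2\}\rceil$. For each vertex $v$, take a \emph{core} of $M$ copies of the unit vector $\be_v\in\R^V$. For each edge $uv$, take the point $(\be_u+\be_v)/2$. An orientation of $\Gamma$ defines a clustering, in which each edge joins the core of its head.

\emph{Every optimal clustering comes from an orientation.} There are more than $k$ distinct points, so an optimal clustering keeps the copies of a point together. Consider a cluster with the cores of $U\subseteq V$ and the edges $T\subseteq E$. Define its \emph{score} as the squared norm of its sum divided by its size, namely
\[
\frac{M^2|U|+M\sum_{v\in U}\deg_T(v)+\frac14\sum_{v\in V}\deg_T(v)^2}{M|U|+|T|},
\]
and as $0$ if the cluster is empty. The cost of a clustering is $Mk+|E|/2$ minus its total score. Note that $\frac14\sum_v\deg_T(v)^2\le\frac32|T|$, so a cluster without a core scores at most $3/2$.

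If $U\ne\emptyset$, let $T_j$ be the set of edges of $T$ with exactly $j$ ends in $U$. The score equals
\[
M+\frac{M(|T_2|-|T_0|)+\frac14\sum_v\deg_T(v)^2}{M|U|+|T|}.
\]
This is at most $M+3/2$, because $|T_2|\le\frac32|U|$. Now suppose that $|U|=1$. If $T_0\ne\emptyset$, the score is below $M$, because $|T|\le3+|T_0|$ and $M>6$. If $T_0=\emptyset$, call the cluster \emph{proper}. Its score is then $M+h(|T|)$, where $h(d)=\frac{d(d+1)}{4(M+d)}$ is nonnegative and increasing.

Given a clustering, orient the edges of each proper cluster toward its core, and orient the other edges arbitrarily. In the resulting clustering every core scores at least $M$, and the core of a proper cluster scores at least as much as before. Suppose that originally $q$ clusters had no core and $q'$ clusters had several. Then $q'\le q$, and these clusters held $q+q'$ cores. They scored at most $Mq'+3q$ in total, which is less than $M(q+q')$ if $q>0$. So the score strictly increases unless all clusters were proper.

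\emph{These clusterings are $\gamma$-separated.} We have $n_v\ge M$ and $\|\mu_v-\be_v\|\le\sqrt3/M$. Hence $\|\mu_u-\mu_v\|\ge\sqrt2-2\sqrt3/M\ge1$. Centering cluster $v$ at $\be_v$ rather than $\mu_v$ only increases its second-moment matrix, so
\[
\sum_xe_xe_x^{\mathsf T}\preceq\frac14\sum_{uv\in E}(\be_u-\be_v)(\be_u-\be_v)^{\mathsf T}\preceq\frac32\,\mathrm{Id}.
\]
Thus $\gamma s\,(n_u^{-1/2}+n_v^{-1/2})\le\gamma\sqrt{6/M}\le1$.

\emph{The gap.} Let $d_v$ be the in-degree of $v$, and call $v$ \emph{mixed} if $d_v\in\{1,2\}$. The least number of mixed vertices in an orientation is $\mathrm{uncut}(\Gamma)$. Indeed, given a bipartition, orient the cut edges from left to right and the others arbitrarily. Each uncut edge then creates at most one mixed vertex. Conversely, given an orientation, put the vertices with $d_v\ge2$ on the right. Each uncut edge is then the only in-edge of a mixed vertex on the left, or the only out-edge of a mixed vertex on the right.

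The orientation costs $|E|/2-\sum_vh(d_v)$. We have $d_v(d_v+1)=4d_v-2$ for mixed vertices and $d_v(d_v+1)=4d_v$ for the others. Also $0\le d(d+1)/(4M)-h(d)\le9/M^2$ for $d\le3$. Therefore
\[
0\le\opt-\left(\frac{|E|}2-\frac{|E|}M+\frac{\mathrm{uncut}(\Gamma)}{2M}\right)\le\frac{9k}{M^2}.
\]
As $\opt\le3k/4$, a $(1+\zeta/(3M))$-approximation determines $\mathrm{uncut}(\Gamma)$ within $\zeta k/2+18k/M\le\zeta k$. Since $M=O(\gamma^2)$, the theorem follows.
\end{proof}

\paragraph{Open Problem:} For fixed $\gamma$, the best polynomial-time ratio on $\gamma$-separated instances lies between $1+\Omega(\gamma^{-2})$ and $1+O(\gamma^{-1})$, unless $\mathrm P=\mathrm{NP}$. What is the right exponent?

\end{document}
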